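\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\Nm}{\mathrm N}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\vkl}{V_{\textsc{kl}}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\trel}{t_{\textsc{rel}}}

\title{Character sums and the failure of cutoff\\ on sparse Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple random walk is conjectured to exhibit cutoff on all vertex-transitive graphs with bounded degree and bounded relaxation time. We ask how far those two parameters can grow before cutoff fails. We construct Cayley graphs without cutoff, whose varentropy during mixing is of order at least $(\log N)^2$, where $N$ is the number of vertices, and whose relaxation time is controlled by an explicit multiplicative character sum. By Weil's bound, the degree and the relaxation time can simultaneously be taken at most $(\log N)^{1/3+o(1)}$. Under an unproved pseudo-randomness hypothesis on this sum, both can be taken polynomial in $\log\log N$. The conjecture itself remains open.
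\end{abstract}

\section{Introduction}

Symmetry is widely believed to force a sparse, fast-mixing Markov chain to reach equilibrium abruptly. This paper describes a mechanism that works against this principle. We refer to \cite[Chapter 18]{LP} for background.

\subsection{Cutoff and varentropy}

Let $G$ be a finite group with a symmetric generating set of size $\deg$. Let $(X_t)_{t\ge0}$ be the rate-one simple random walk on the Cayley graph, started at the identity. We write $\dtv(t)$ for the total variation distance between the law of $X_t$ and the uniform law, $\trel$ for the inverse of the spectral gap, and
\[
\tmix(\varepsilon):=\min\{t\ge0\colon \dtv(t)\le\varepsilon\}.
\]

\begin{definition}[Cutoff]
A sequence of such walks exhibits cutoff if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.
\end{definition}

If $f_t$ is the density of $X_t$ with respect to the uniform law, the \emph{varentropy} at time $t$ is $\vkl(t):=\mathrm{Var}(\log f_t(X_t))$. Salez showed that small varentropy implies cutoff \cite{S1}, and that the converse holds when $\deg$ and $\trel$ are bounded \cite{S2}. In that case, cutoff is equivalent to $\vkl(\tmix(\varepsilon))\ll(\log|G|)^2$ for all $\varepsilon$.

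\subsection{Transitive expanders}

The characterization in \cite{S2} was proposed as a route to the following problem of Levin and Peres \cite[Question 5]{LP}.

\begin{conjecture}[Transitive expanders]\label{conj}
Every sequence of vertex-transitive graphs with diverging size, bounded degree and bounded relaxation time exhibits cutoff.
\end{conjecture}

Cutoff holds on Ramanujan graphs \cite{LuP}, and it can fail on expanders that are not transitive \cite{LS}. It can also fail on dense transitive chains. The classical recipe, due to Pak, is to add a rare move whose first occurrence accelerates mixing. On a Cayley graph, a move can only be that rare if the degree is at least of the order of the mixing time. Blachar, Hermon and Salez \cite{BHS} recently carried out this recipe on abelian groups with degree barely larger than $\log|G|$. They also proved that on abelian Cayley graphs of degree $O(\log|G|)$, the product condition $\tmix\gg\trel$ implies cutoff.

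Since $\tmix$ is always at least of order $\log|G|/\log\deg$, one would expect an effective proof of Conjecture \ref{conj} to apply whenever $\deg$ and $\trel$ are small enough compared to $\log|G|$. Our aim is to find out what ``small enough'' can mean.

\subsection{Main result}

Our examples are built from the following data: an integer $q=2^r$, a subgroup $\mu\subset\F_q^\times$ of order $n$, and a union $Y$ of $J$ cosets of $\mu$ in $\F_q^\times$, all different from $\mu$. We call a sequence of triples $(q,\mu,Y)$ \emph{admissible} if
\[
n\to\infty,\qquad r=n^{o(1)},\qquad 2\le J\ll n .
\]
All asymptotic notation refers to such a sequence. Given a family $\chi=(\chi_\omega)_{\omega\in\mu}$ of characters of $\F_q^\times$, let $|\chi|$ be the number of non-trivial ones, and set
\begin{equation}\label{beta}
\psi(\chi):=\frac{|\chi|}{n}+1-\mathrm{Re}\,\frac1{|Y|}\sum_{y\in Y}\prod_{\omega\in\mu}\chi_\omega(1-y\omega),
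\qquad
\beta:=\min_{|\chi|\ge1}\psi(\chi).
\end{equation}

\begin{theorem}[Cayley graphs without cutoff]\label{th:main}
For every admissible sequence, there is a sequence of Cayley graphs with
\[
\log|G|\asymp r^5n,\qquad \deg\asymp r^{18}J,\qquad \trel=O(r^{16}/\beta),
\]
on which simple random walk does not exhibit cutoff. More precisely, there are an absolute constant $\varepsilon>0$ and times $t_\star\asymp r^{18}n$ such that, eventually,
\[
\dtv(1.1\,t_\star)<1-\varepsilon,\qquad \dtv(1.2\,t_\star)>\varepsilon,\qquad \vkl(1.1\,t_\star)>\varepsilon(\log|G|)^2 .
\]
\end{theorem}

\begin{corollary}[Unconditional examples]\label{co:weil}
There is a sequence of Cayley graphs without cutoff such that $|G|\to\infty$ and
\[
\max(\deg,\trel)\ \le\ (\log|G|)^{1/3+o(1)} .
\]
\end{corollary}

\begin{proof}
Take $q=2^{4s}$, $n=(q-1)/(2^s-1)$ and $Y=\F_q^\times\setminus\mu$, so that $J\asymp n^{1/3}$ and $\sqrt q\asymp n^{2/3}$. Let $\eta$ be a character of $\F_q^\times$ of order $q-1$. The product in (\ref{beta}) can be written $\eta(F(y))$, where $F$ has $|\chi|$ distinct roots, each of multiplicity less than $q-1$. Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_{y\in\F_q}\eta(F(y))|\le|\chi|\sqrt q$. Since $Y$ omits only $n+1=o(q)$ points, we have $\psi(\chi)\ge1/2$ when $1\le|\chi|\le\sqrt q/4$. For larger $|\chi|$, we have $\psi(\chi)\ge\sqrt q/(4n)$. Hence $1/\beta=O(n^{1/3})$.
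\end{proof}

The exponent $1/3$ reflects the square root in Weil's bound. We expect much more to be true.

\begin{hypothesis}[Pseudo-randomness]\label{hyp}
There is an admissible sequence along which $r$, $J$ and $1/\beta$ are all at most $(\log n)^{O(1)}$.
\end{hypothesis}

Here is a heuristic. There are fewer than $q^n$ families $\chi$. If the $Jn$ terms in (\ref{beta}) were independent uniform phases, the real part of their average would exceed $1/2$ with probability at most $e^{-Jn/8}$. So $J=O(r)$ generic cosets should give $\beta\ge1/2$. An analogous statement for the quadratic character of a prime field was conjectured by Bazzi and Mitter \cite{BM}; see also \cite{Joy}.

\begin{corollary}[Conditional examples]\label{co:cond}
If Hypothesis \ref{hyp} holds, there is a sequence of Cayley graphs without cutoff such that $|G|\to\infty$ and
\[
\max(\deg,\trel)\ \le\ (\log\log|G|)^{O(1)} .
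\]
\end{corollary}

In the same way, the weaker bounds $J,1/\beta\le n^{o(1)}$ would rule out every cutoff criterion for transitive graphs of the form $\tmix\gg(\deg\cdot\,\trel)^C$.

\begin{remark}[What is not proved]
We do not prove Hypothesis \ref{hyp}, and we do not settle Conjecture \ref{conj}: even under the hypothesis, our degrees and relaxation times diverge. Theorem \ref{th:main} and Corollary \ref{co:weil} are unconditional.
\end{remark}

Our starting point is the lamplighter walk on a cycle, which has no cutoff because the range of the lamplighter is not concentrated \cite{PR}. That walk relaxes slowly, since the position of the lamplighter is a function of the state. The main idea is to place the shift of the lamps inside a larger linear group, where this position can no longer be read off. Each additional generator moves an interval of lamps by only one dimension, so the range still affects the entropy at leading order. The difficulty is to mix the linear group before those small displacements have randomized all the lamps. For this we use the generators of the Ramanujan complexes of \cite{CS,LSV2}, whose optimal mixing was exploited in \cite{LLP}. What remains is the determinant, which gives rise to (\ref{beta}). We also borrow two classical ideas: reducing degrees by means of semi-direct products \cite{ALW}, and deducing expansion from character sums over linear polynomials \cite{Chung}.

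\section{Proof}

We first fix the parameters. Since $q-1$ has at most $r$ prime factors, we may choose a prime $d\in[r^2,2r^2]$ that does not divide $q-1$. Set
\[
Q:=q^d,\quad L:=dn,\quad \ell:=d\lceil10\sqrt{nJ}\rceil,\quad R:=\lfloor L/\ell\rfloor,\quad m:=100\,dJ,\quad w:=r^{-4}.
\]
Admissibility ensures that
\begin{equation}\label{scales}
R\to\infty,\qquad R\ell\sim L,\qquad mR^2\sim L,\qquad \log L\ll\log Q\ll 1/w .
\end{equation}

\paragraph{The group.} Let $\K:=\F_Q$, and let $\Nm\colon\K^\times\to\F_q^\times$ be the norm. Consider the ring
\[
V:=\bigoplus_{j=0}^{L-1}\theta^j\K,\qquad\text{with the rules}\qquad \theta^L=1,\qquad a\theta=\theta a^q\quad(a\in\K).
\]
We view $V$ as a right vector space over $\K$. Dimensions, ranks and linear forms always refer to this structure. For $I\subset\Z$, we write $V_I:=\sum_{j\in I}\theta^j\K$.

The element $x:=\theta^d$ is central. For $\omega\in\mu$, the quotient $V/(x-\omega)$ is a cyclic algebra of degree $d$ over $\F_q$, hence a matrix algebra. Thus $V\simeq\prod_{\omega\in\mu}M_d(\F_q)$. Taking determinants in each factor gives a surjection $\det\colon V^\times\to T:=(\F_q^\times)^\mu$ with kernel $S\simeq SL_d(\F_q)^n$. As $d$ is prime to $q-1$, the group $V^\times$ is the direct product of $S$ and its own center.

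For $a\in\K^\times$ and $k\ge1$, define
\[
h_a:=1-\theta a,\qquad b_k(a):=\sum_{j<k}(\theta a)^j=\sum_{j<k}\theta^ja^{(q^j-1)/(q-1)} .
\]
In the factor $\omega$, the element $\theta a$ has minimal polynomial $X^d-\Nm(a)\omega$. Therefore, when $\Nm(a)\notin\mu$,
\begin{equation}\label{ha}
\det h_a=(1-\Nm(a)\omega)_{\omega\in\mu},\qquad h_a^{-1}=\frac{b_L(a)}{1-\Nm(a)^n}.
\end{equation}

Each $\zeta\in\mu$ defines a ring automorphism $\alpha_\zeta$ of $V$ that fixes $\K$ and sends $\theta$ to $\zeta\theta$. Since $\alpha_\zeta(x)=\zeta^dx$, these automorphisms permute the $n$ factors simply transitively. Letting $V^\times$ act on $V$ by left multiplication, we set
\[
\Gamma:=V^\times\rtimes\mu,\qquad G:=V\rtimes\Gamma,\qquad (v,g)(v',g')=(v+gv',gg').
\]
The action of $\Gamma$ on $V$ is linear. We have $|\Gamma|\le nQ^L$ and $|G|=Q^{(2+o(1))L}$.

The elements $c=u\alpha_\zeta$, with $u\in\K^\times$ and $\zeta\in\mu$, form an abelian subgroup $C\subset\Gamma$ that preserves each line $\theta^j\K$. The map $\kappa(c):=\zeta u^{q-1}$ is a homomorphism from $C$ onto $\Nm^{-1}(\mu)$, and
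\begin{equation}\label{conjug}
c\,h_a\,c^{-1}=h_{a\kappa(c)},\qquad c\,(b_k(1))=b_k(\kappa(c))\,u .
\end{equation}

\paragraph{The generators.} Choose a set $A\subset\Nm^{-1}(Y)$ of size $m$, with $100d$ elements above each of the $J$ cosets. Let $e\in V$ be a rank-one idempotent matrix in the factor $\omega=1$, and set $s_\lambda:=1+(\lambda-1)e$ for $\lambda\in\F_q^\times$. Since $|eV|=Q$, the map $s_\lambda-1$ has rank at most one. Finally, let
\[
z:=\theta^\ell,\qquad B:=V_{[0,\ell)},\qquad E:=\K+b_\ell(1)\K\ \subset\ B .
\]
Note that $z$ is central in $V$. We use five types of generators, which are easily seen to be distinct:
\begin{center}
\begin{tabular}{clcc}
Type & Generators & Number & Total rate\\ \hline
1 & $h_a^{\pm1}$ for $a\in A$ & $2m$ & $1$\\
2 & $s_\lambda$ for $\lambda$ in a subset of $\F_q^\times$ & $2m/100$ & $1/100$\\
3 & $z^{\pm1}$ & $2$ & $1/m$\\
4 & a subset of $C$ & $2mw^{-2}$ & $w^{-2}$\\
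5 & translations by a subset of $E$ & $2mw^{-4}$ & $w^{-4}$
\end{tabular}
\end{center}
The subsets of $\F_q^\times$, $C$ and $E$ are chosen to be symmetric, to avoid the identity, and to give every non-trivial character of the corresponding group an average of at most $1/2$. As in \cite{AR}, random subsets will do. Indeed, sample inverse pairs from the odd-order groups $\F_q^\times$ and $C$, and single elements from the elementary $2$-group $E$, without replacement. Each prescribed size is much smaller than the order of the group and much larger than its logarithm, so Hoeffding's inequality and a union bound apply.

From now on, we run the walk so that each generator has rate $1/(2m)$. This gives the last column of the table and speeds up time by a factor $\Lambda:=\deg/(2m)\sim r^{16}$. We write $X_t=(v_t,g_t)$, and we call the moves of types 1, 2 and 3 \emph{slow}. In a unitary representation $\rho$, we let $\cL_i:=\frac1{2m}\sum_s(1-\rho(s))$, where $s$ runs over the generators of type $i$. Each $\cL_i$ is self-adjoint and non-negative.

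\medskip

The following estimate is the only deep input to Theorem \ref{th:main}.

\begin{lemma}[Ramanujan bound]\label{lm:ram}
Let $\rho$ be a unitary representation of $V^\times$ with no non-zero $S$-invariant vector. If $\Nm(a)\notin\mu$, then
\[
\Bigl\|\frac1{Q-1}\sum_{u\in\K^\times}\rho(uh_au^{-1})\Bigr\|\ \le\ \lambda_\star:=d\,q^{-(d-1)/2}=Q^{-1/2+o(1)} .
\]
\end{lemma}

\begin{proof}
We recall the result of Lubotzky, Samuels and Vishne \cite[Sections 3, 4 and 6]{LSV2}, which rests on \cite{Laf,LSV1,BR}. Let $\cR:=\F_q[\xi,1/\xi,1/(1+\xi)]$. Let $\cD$ be the $\cR$-algebra generated by $\K$ and an element $Z$, with $Zu=u^qZ$ for $u\in\K$ and $Z^d=1+\xi$. Let $H\subset\cD^\times/\cR^\times$ be generated by the $(Q-1)/(q-1)$ elements $u(1-Z^{-1})u^{-1}$, $u\in\K^\times/\F_q^\times$. Then $H$ is normal with finite solvable quotient, and its reduction modulo any non-zero ideal $\mathfrak a\subset\cR$ defines a Ramanujan complex. In particular, the sum of the translations by these generators is a normal operator on the reduced group. Its eigenvalues have modulus at most $dq^{(d-1)/2}$, except for those given by one-dimensional characters.

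The assignment $Z\mapsto(\theta a)^{-1}$ identifies $\cD/\mathfrak a\cD$ with $V$, for $\mathfrak a=((1+\xi)^n-\Nm(a)^{-n})$, and it sends $1-Z^{-1}$ to $h_a$. By strong approximation, $\cD^\times/\cR^\times$ maps onto the quotient of $V^\times$ by its center, which is isomorphic to $S$. Since $S$ is perfect, $H$ maps onto it too, and there is no non-trivial one-dimensional character. This proves the bound for irreducible representations that are trivial on the center. Twisting by a character of the center only multiplies the operator by a phase.
\end{proof}

We also need to know that the vectors $b_k(a)$ escape from any given hyperplane.

\begin{lemma}[Few zeros]\label{lm:zeros}
Let $k\le L$ be a multiple of $d$, let $\phi$ be a non-zero linear form on $V_{[0,k)}$, and let $a$ be uniform on $\Nm^{-1}(Y')$ for some non-empty $Y'\subset\F_q^\times$. Then
\[
\PP\bigl(\phi(b_k(a))=0\bigr)\ \le\ \frac{k}{d|Y'|}+\frac1q .
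\]
This is $o(1)$ for $(k,Y')=(\ell,\mu)$, and at most $2/3$ for $(k,Y')=(L,Y)$.
\end{lemma}

\begin{proof}
Grouping the indices $j$ according to their residue modulo $d$, we get
\[
\phi(b_k(a))=\sum_{i<d}F_i(\Nm(a))\,a^{(q^i-1)/(q-1)},
\]
where the $F_i\in\K[X]$ have degree less than $k/d$ and are not all zero. Fewer than $k/d$ values of $\Nm(a)$ annihilate all the $F_i$. For any other value, we are left with a non-zero polynomial in $a$ of degree at most $(q^{d-1}-1)/(q-1)$, evaluated on a fiber of size $(q^d-1)/(q-1)$.
\end{proof}

The next elementary inequality will let us replace a generator by the average of its conjugates.

\begin{lemma}[Averaging]\label{lm:avg}
Let $\Pi$ be an orthogonal projection. Let $\cL,\cL'$ be self-adjoint operators with $\cL\ge a(1-\Pi)$, $0\le\cL'\le M$ and $\Pi\cL'\Pi\ge b\Pi$, where $a>0$ and $0<b\le M$. Then $\cL+\cL'\ge b\min\{1/2,a/(3M)\}$.
\end{lemma}

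\begin{proof}
By the triangle inequality, $\sqrt b\,\|\Pi f\|\le\langle f,\cL'f\rangle^{1/2}+\sqrt M\,\|f-\Pi f\|$. Hence
\[
\|f\|^2\le\frac2b\langle f,\cL'f\rangle+\Bigl(\frac{2M}b+1\Bigr)\|f-\Pi f\|^2\le\frac2b\langle f,\cL'f\rangle+\frac{3M}{ab}\langle f,\cL f\rangle.\qedhere
\]
\end{proof}

\begin{lemma}[Spectral gap]\label{lm:gap}
The walk $(X_t)$ has spectral gap at least $\beta/3600$. In particular, the Cayley graph is connected.
\end{lemma}

\begin{proof}
First consider a non-trivial irreducible representation $\rho$ of $\Gamma$. Set $\cL_\Gamma:=\cL_1+\dots+\cL_4$, and let $\Pi$ be the projection onto the $C$-invariant vectors, so that $\cL_4\ge\frac12w^{-2}(1-\Pi)$.

If $\rho$ is non-trivial on the normal subgroup $S$, then Lemma \ref{lm:ram} gives
\begin{equation}\label{sandwich}
\|\Pi\rho(h_a^{\pm1})\Pi\|\le\lambda_\star .
\end{equation}
Thus $\Pi\cL_1\Pi\ge\Pi/2$, and Lemma \ref{lm:avg} yields $\cL_\Gamma\ge1/4$.

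Otherwise, $\rho$ is a representation of $\Gamma/S=T\rtimes\mu$. Its restriction to $T$ involves a single $\mu$-orbit of characters $\chi$, on which $\psi$ is constant. If $\chi$ is trivial, then $\rho$ is a non-trivial character of $\mu$, so $\cL_\Gamma\ge1$. If not, we average $\cL_1+\cL_2$ over conjugation by $\mu$, which does not change $\Pi(\cL_1+\cL_2)\Pi$. By (\ref{ha}) and (\ref{conjug}), the average of $\cL_1$ is the scalar $\psi(\chi)-|\chi|/n$. The average of $\cL_2$ is at least $|\chi|/(200n)$, because $\det s_\lambda$ equals $\lambda$ in one factor and $1$ in the others. Lemma \ref{lm:avg} then gives
\begin{equation}\label{torus}
\cL_\Gamma\ \ge\ \psi(\chi)/400 .
\end{equation}
Since $\beta\le3$, we have $\cL_\Gamma\ge\beta/400$ in all cases.

It remains to treat an irreducible representation of $G$ that is non-trivial on $V$. Its restriction to $V$ is a sum of characters $v\mapsto(-1)^{\mathrm{Tr}\,\phi(v)}$, where $\phi$ is a non-zero linear form and $\mathrm{Tr}\colon\K\to\F_2$ is the trace. Let $P$ be the projection onto the vectors fixed by the translations in $\K$, so that $\cL_5\ge1-P$. On the eigenspace of $\phi$, the average of the $\Gamma$-conjugates of $P$ is the proportion of $g\in\Gamma$ for which $\phi$ vanishes on $g\K$. Replacing $g$ by $gh_a^{-1}$, with $a$ uniform on $\Nm^{-1}(Y)$, we see from (\ref{ha}) and Lemma \ref{lm:zeros} that this proportion is at most $2/3$. We conclude by applying Lemma \ref{lm:avg} to $\cL_\Gamma$, $1-P$ and the projection onto the $\Gamma$-invariant vectors, with constants $(a,b,M)=(\beta/400,1/3,1)$.
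\end{proof}

The parameter $\beta$ plays no further role. We next show that the linear part mixes shortly after time $L$.

\begin{lemma}[Mixing of the linear part]\label{lm:lin}
Uniformly in $t\ge1.05L$, the law of $g_t$ is within $o(1)$ of the uniform law on $\Gamma$ in total variation.
\end{lemma}

\begin{proof}
It suffices to take $t=1.05L$. We start with the quotient $T\rtimes\mu$, whose regular representation contains each character of $T$ exactly $n$ times. By (\ref{torus}), the inequality $\psi(\chi)\ge|\chi|/n$ and the usual $L^2$ bound, the squared distance to equilibrium of the projected walk is at most
\[
ne^{-2t}+n\sum_{|\chi|\ge1}e^{-d|\chi|/200}\ \le\ ne^{-2t}+n\bigl[(1+qe^{-d/200})^n-1\bigr].
\]
This is $o(1)$, because $n<q=2^r$ and $d\ge r^2$.

We now compare the law of $g_t$ with its average over cosets of $S$. Call a move of type 1 \emph{isolated} if its time is at distance more than $2w$ from $0$, from $t$, and from all other slow moves. The expected number of non-isolated ones is $O(wL)$. So with probability $1-o(1)$, there are at least $1.04L$ isolated moves.

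Condition on the times and values of all slow moves, and assume this event. The conditional law of $g_t$ is obtained by applying to $\delta_1\in\ell^2(\Gamma)$ an alternating product of unitary translations and contractions $e^{-s\cL_4}$. All of them preserve the orthogonal complement of the $S$-invariant functions, where (\ref{sandwich}) holds. On that subspace, each isolated move contributes a factor of norm
\[
\|e^{-w\cL_4}\rho(h_a^{\pm1})e^{-w\cL_4}\|\ \le\ \lambda_\star+2e^{-1/(2w)}\ \le\ 2\lambda_\star .
\]
By the Cauchy--Schwarz inequality, the $\ell^1$ distance between the conditional law and its average over cosets of $S$ is at most
$|\Gamma|^{1/2}(2\lambda_\star)^{1.04L}=Q^{-(0.02+o(1))L}=o(1)$.
\end{proof}

To study the translation part, we separate the shifts from the other moves. Let $y_t\in\Z$ be the signed number of moves of type 3 up to time $t$. This is the position of our lamplighter. By (\ref{scales}),
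\begin{equation}\label{BM}
(y_{sL}/R)_{s\ge0}\quad\text{converges in law to a standard Brownian motion.}
\end{equation}
The element $z$ commutes with $V^\times$, and it commutes with $\alpha_\zeta$ up to a scalar in $\F_q^\times\subset C$. We can therefore push all moves of types 3 and 4 to the right, and obtain
\begin{equation}\label{factor}
g_t=p_{M(t)}\,z^{y_t}c_t,\qquad p_i:=\sigma_1\cdots\sigma_i,\qquad c_t\in C .
\end{equation}
Here $M(t)$ counts the moves of types 1 and 2, and $\sigma_i$ is a $C$-conjugate of the $i$-th such move, which does not depend on $t$. In particular,
\begin{equation}\label{block}
g_tE\ \subset\ g_tB\ =\ p_{M(t)}V_{[y_t\ell,(y_t+1)\ell)} .
\end{equation}
We set $\epsilon_i:=\pm1$ if $\sigma_i$ is of the form $h_a^{\pm1}$, and $\epsilon_i:=0$ if it comes from a move of type 2. The following deterministic lemma limits the effect of the factors $p_i$ on spans of monomials.

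\begin{lemma}[Rank estimates]\label{lm:rank}
Fix an integer $M\ge0$, and let $\Delta:=\max_{0\le i\le M}(\epsilon_1+\dots+\epsilon_i)$.
\begin{enumerate}[(a)]
\item For any finite interval $I\subset\Z$,
\[
\dim\sum_{i=0}^Mp_iV_I\ \le\ |I|+\Delta+\#\{1\le i\le M\colon\epsilon_i\ne1\}.
\]
\item For any $I\subset\{0,\dots,L-1\}$ and any map $i\colon I\to\{0,\dots,M\}$, the vectors $p_{i(j)}\theta^j$, $j\in I$, span a space of dimension at least $|I|-M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $I=[j_0,j_1)$, and set $U_i:=p_iV_{[j_0,\,j_1+\Delta-\epsilon_1-\dots-\epsilon_i)}$, which contains $p_iV_I$. For $j\ge j_0$, we have
\[
V_{[j_0,j+1)}=h_aV_{[j_0,j)}+\theta^{j_0}\K .
\]
Hence $U_i\subset U_{i-1}$ if $\epsilon_i=1$, and $U_i=U_{i-1}+p_i\theta^{j_0}\K$ if $\epsilon_i=-1$. If $\epsilon_i=0$, then $U_i\subset U_{i-1}+p_{i-1}(\sigma_i-1)V$. In the last two cases, at most one dimension is added.

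(b) Call a linear map \emph{unitriangular} if it sends $\theta^j$ into $\theta^j+V_{(j,L)}$ for all $0\le j<L$. Such maps form a group. Left multiplication by $h_a$ becomes unitriangular after changing the image of $\theta^{L-1}$. Since inversion preserves rank-one differences, each $\sigma_i$ differs from a unitriangular map $\sigma_i'$ by a map of rank at most one. (We take $\sigma_i'=1$ if $\epsilon_i=0$.) Setting $p_i':=\sigma_1'\cdots\sigma_i'$, we have
\[
p_i-p_i'=\sum_{k\le i}p_{k-1}(\sigma_k-\sigma_k')\,\sigma_{k+1}'\cdots\sigma_i' .
\]
All these differences take values in the space $\sum_{k\le M}p_{k-1}(\sigma_k-\sigma_k')V$, of dimension at most $M$. The vectors $p'_{i(j)}\theta^j$ are independent, because their lowest monomials are distinct. The claim follows.
\end{proof}

We first use this when the lamplighter stays close to the origin.

\begin{lemma}[Confinement]\label{lm:low}
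There are sets $\Omega\subset G$ with $|\Omega|\le|G|^{0.95}$ such that
\[
\liminf\ \PP(X_t\in\Omega\text{ for all }t\le1.2L)\ >\ 0 .
\]
\end{lemma}

\begin{proof}
Let $M:=M(1.2L)$. By the law of large numbers, with probability $1-o(1)$,
\[
M\le1.22L,\qquad \Delta\le0.01L,\qquad \#\{i\le M\colon\epsilon_i\ne1\}\le0.62L .
\]
By (\ref{BM}), the probability that $|y_t|\le R/300$ for all $t\le1.2L$ tends to a positive absolute constant. Assume that all these events hold. The intervals in (\ref{block}) then lie in a fixed interval $I$ with $|I|\le0.01L$. Since $v_t$ is a sum of vectors from the spaces $g_sE$, $s\le t$, it belongs to $\sum_{i\le M}p_iV_I$. This space has dimension at most $0.64L$ by Lemma \ref{lm:rank}(a).

We now count the possible values of $X_t$. Each $\sigma_i$ has at most $2Q+q|C|=Q^{1+o(1)}$ possible values, so there are at most $Q^{(1.22+o(1))L}$ possible sequences $(\sigma_i)_{i\le M}$. Given the sequence, there are $Q^{o(L)}$ choices for $g_t$ by (\ref{factor}), and at most $Q^{0.64L}$ for $v_t$. The total is at most $|G|^{0.93+o(1)}$.
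\end{proof}

We now turn to the opposite scenario, in which the lamplighter quickly goes around the cycle. Define
\[
\tau:=\inf\{t\ge0\colon y_t=2R\},\qquad \cE:=\{\tau\le L/300\}.
\]
By (\ref{BM}), $\PP(\cE)$ tends to a positive absolute constant. Let $W_t\subset V$ be the sum of the spaces $g_sE$ over all $s\in[w^3,t]$ such that $g$ does not jump during $(s-w^3,s]$. The process $(W_t)$ is non-decreasing and adapted to $(g_t)$.

\begin{lemma}[Spanning]\label{lm:span}
We have $\PP(W_{1.1L}=V\mid\cE)\to1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the current block is almost always contained in $W_t$.} Call a time $t\in\{0,w,2w,\dots\}$ \emph{active} if $g_tB\not\subset W_t$. Condition on the past up to an active time $t$, and choose a linear form $\phi$ that vanishes on $W_t$ but not on $g_tB$. Let $c$ be the product of the moves of type 4 during $(t,t+w]$. Its law is within $|C|e^{-1/(2w)}=o(1)$ of the uniform law on $C$.

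With probability $1-o(1)$, this time interval contains no slow move, and its last $w^3$ units contain no move of type 4. In that case, $W_{t+w}$ contains $g_tb_\ell(\kappa(c))$ by (\ref{conjug}). By Lemma \ref{lm:zeros}, $\phi$ is non-zero on this vector with probability $1-o(1)$. So each active time increases $\dim W$ with conditional probability at least $1/2$. Since $\dim V=L$, the expected total number of active times is at most $2L$.

\emph{Step 2: a quick tour spans most of $V$.} Fix a level $y\in\{0,\dots,R-1\}$. The number of visits of $(y_t)$ to $y$ before $\tau$ is geometric with mean $2(2R-y)\ge2R$. Each visit independently lasts at least $m$ with probability $1/e$. Call $y$ \emph{rich} if it receives at least $\sqrt w\,R$ such long visits before $\tau$. This has probability $1-o(1)$, uniformly in $y$.

A rich level is occupied at $mR/\sqrt w$ or more multiples of $w$ before $\tau$. By Step 1 and (\ref{scales}), the expected number of rich levels for which all those times are active is at most $2L\sqrt w/(mR)=o(R)$. Thus, with probability $1-o(1)$, all but $o(R)$ of the $R$ levels are occupied at some time $t\le\tau$ with $g_tB\subset W_t$. We also have $M(L/300)\le L/200$ with probability $1-o(1)$. By (\ref{block}) and Lemma \ref{lm:rank}(b), we conclude that on $\cE$, outside an event of probability $o(1)$,
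\[
\dim W_{L/300}\ \ge\ (1-o(1))R\ell-L/200\ \ge\ 0.99L .
\]

\emph{Step 3: the moves of type 1 span the rest.} Condition on the past up to a time $t$ with $W_t\ne V$. With probability at least $\frac16e^{-1.02}>0.06$, the interval $(t,t+1]$ contains exactly one slow move, which occurs in its middle third and has the form $h_a^{-1}$. Given this, $a$ is uniform on $A$. The product $c$ of the preceding moves of type 4 is independent of $a$ and within $o(1)$ of uniform. So $a':=a\kappa(c)$ is within $o(1)$ of uniform on $\Nm^{-1}(Y)$.

With conditional probability $1-o(1)$, $g$ does not jump during the next $w^3$ units of time. By (\ref{ha}) and (\ref{conjug}), $W_{t+1}$ then contains
\[
g_t\,c\,h_a^{-1}\K\ =\ g_t\,b_L(a')\K .
\]
By Lemma \ref{lm:zeros}, this line lies outside $W_t$ with probability at least $1/3-o(1)$. Hence, as long as $W_t\ne V$, each unit of time increases $\dim W$ with conditional probability at least $1/60$. With probability $1-o(1)$, the $L$ units of time following $L/300$ therefore supply the missing dimensions, of which there are at most $0.01L$.
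\end{proof}

It only remains to combine the two scenarios.

\begin{proof}[Proof of Theorem \ref{th:main}]
The estimates on $|G|$ and $\deg$ follow from the construction, and Lemma \ref{lm:gap} gives $\trel\le3600\Lambda/\beta$. We set $t_\star:=\Lambda L$, which corresponds to time $L$ for the accelerated walk.

Let $t:=1.1L$. Conditionally on $(g_s)_{s\le t}$, we can write $v_t=\sum_Ig_I\xi_I$. Here $I$ runs over the maximal subintervals of $[0,t]$ on which $g$ takes a constant value $g_I$, and the $\xi_I\in E$ are the independent sums of the moves of type 5 made during $I$. If $I$ has length at least $w^3$, the law of $\xi_I$ is within $Qe^{-1/(2w)}$ of the uniform law on $E$. There are at most $tw^{-3}$ such intervals. By (\ref{scales}), we may replace all the corresponding $\xi_I$ by exactly uniform variables at a total cost of $o(1)$. Their contribution to $v_t$ is then uniform on $W_t$. Thus, on the event $\{W_t=V\}$, the conditional law of $v_t$ is within $o(1)$ of the uniform law on $V$.

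The event $\cE$ is determined by $(g_s)_{s\le L/300}$. By the Markov property and Lemma \ref{lm:lin}, the law of $g_t$ given $\cE$ is within $o(1)$ of uniform. Together with Lemma \ref{lm:span}, this shows that
\begin{equation}\label{mixed}
\text{the law of $X_{1.1L}$ given $\cE$ is within $o(1)$ of the uniform law on $G$.}
\end{equation}
Consequently, $\dtv(1.1\,t_\star)\le1-\PP(\cE)+o(1)$. On the other hand, Lemma \ref{lm:low} shows that $\dtv(1.2\,t_\star)$ stays above a positive absolute constant. For a small enough $\varepsilon$, we therefore have $\tmix(\varepsilon)/\tmix(1-\varepsilon)\ge12/11$, and there is no cutoff.

Finally, let $f$ be the density of $X_{1.1L}$. The set $\{f>|G|^{0.02}\}$ has uniform measure $o(1)$. By (\ref{mixed}), the event $f(X_{1.1L})\le|G|^{0.02}$ thus has probability at least $\PP(\cE)-o(1)$. Moreover,
\[
\PP\bigl(X_{1.1L}\in\Omega,\ f(X_{1.1L})\le|G|^{0.04}\bigr)\ \le\ |G|^{-0.01}.
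\]
By Lemma \ref{lm:low}, the event $f(X_{1.1L})>|G|^{0.04}$ also has probability bounded away from zero. The variance of $\log f(X_{1.1L})$ is therefore at least a constant multiple of $(\log|G|)^2$.
\end{proof}

\end{document}
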